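\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Random walks and moving targets on Eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau$ be the first time at which the lazy random walk on an Eulerian
digraph with $n$ vertices and $m$ arcs meets a target that follows an arbitrary
prescribed trajectory. We show that
\[
\E\tau\leq 3mn,
\]
where the constant cannot be lowered below $2$. We also show that the maximum
of $\E\tau$ over simple Eulerian digraphs of order $n$ is $(8/27+o(1))n^{3}$.

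The first result answers a question of Boczkowski, Peres and Sousi. The second
carries the asymptotic bound of Brightwell and Winkler over to digraphs and to
moving targets.
\end{abstract}

\section{Introduction}

For background on Markov chains we refer to \cite{AlFi}. Digraphs have vertex
set $[n]=\{1,\ldots,n\}$ with $n\geq2$, and may have loops and repeated arcs. A
digraph with neither is \emph{simple}; it may still have pairs of opposite arcs,
and we regard an undirected edge as such a pair. Distances and the diameter are
measured ignoring directions. A digraph is \emph{Eulerian} if it is connected and
each vertex $i$ has the same indegree and outdegree $d(i)$. At each step the
\emph{lazy walk} $X_{0},X_{1},\ldots$ stays put with probability $1/2$, and
otherwise follows a uniformly chosen outgoing arc.

A \emph{target} is any sequence of vertices $u_{0},u_{1},\ldots$; consecutive
terms need not be adjacent. Set
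\[
\tau=\min\{t\geq0:X_{t}=u_{t}\}.
\]
Unless stated otherwise, the target and the law of $X_{0}$ are arbitrary.

On an undirected graph a target may gain by moving, as shown by Sousi and
Winkler \cite{SoWi14}, but it gains at most a constant factor. This follows from
the meeting time lemma of Oliveira \cite{Oli12}. In the discrete form given by
Oliveira and Peres \cite{OlPe18}, the lemma says that a stationary lazy
reversible chain with maximum expected hitting time $t_{\mathrm{hit}}$ satisfies
\[
\PP(\tau>t)\leq\left(1-\frac{1}{t_{\mathrm{hit}}}\right)^{t}.
\]
This fails for digraphs: on a directed cycle $t_{\mathrm{hit}}<2n$, while a
moving target can survive for a time of order $n^{2}$.

For an Eulerian digraph with $n$ vertices and $m$ arcs, Boczkowski, Peres and
Sousi \cite[Section 2.1]{BPS18} proved that
\[
\E\tau=O\left(mn\left(1+\log\frac{m}{n}\right)\right),
\]
and that $\E\tau=O(n^{2})$ in the regular case. They asked whether the logarithm
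can be removed. We show that it can.

\begin{theorem}
\label{main}If $G$ is an Eulerian digraph with $n$ vertices, $m$ arcs and
diameter $D$, then
\begin{equation}
\E\tau\leq3m\min\{n,4D\}.\label{mainin}
\end{equation}
If $X_{0}$ has the stationary law, the factor $3$ may be replaced by $2$, and
the factor $2$ is best possible.
\end{theorem}

For an arbitrary start, the best factor in (\ref{mainin}) thus lies between $2$
and $3$; we do not determine it. A simple Eulerian digraph with minimum degree
$\delta$ has $D<3n/\delta$, so (\ref{mainin}) gives $\E\tau\leq36mn/\delta$,
which is $36n^{2}$ if the digraph is regular.

In terms of $n$ alone we find the exact constant. Brightwell and Winkler
\cite{BrWi90} determined the largest expected time to hit a fixed vertex of a
simple undirected graph of order $n$. For the lazy walk their value is
$(8/27+o(1))n^{3}$. Neither directed arcs nor motion of the target can increase
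its leading term.

\begin{theorem}
\label{cubic}If $G$ is a simple Eulerian digraph of order $n$, then
\begin{equation}
\E\tau\leq\left(\frac{8}{27}+o(1)\right)n^{3}.\label{cubicin}
\end{equation}
Moreover, the second singular value $\sigma$ of the lazy walk, taken with
respect to its stationary law, satisfies
\begin{equation}
1-\sigma\geq\frac{27-o(1)}{n^{3}}.\label{gapin}
\end{equation}
The terms $o(1)$ depend only on $n$, and both constants are best possible.
\end{theorem}

For undirected graphs, (\ref{gapin}) is the theorem of Aksoy, Chung, Tait and
Tobin \cite{ACTT18}, which confirmed a conjecture of Aldous and Fill.

Finally, our argument gives a meeting time lemma without reversibility. Write
$P^{\ast}$ for the time reversal of a transition matrix $P$, and call $P$
\emph{lazy} if its diagonal entries are at least $1/2$.

\begin{theorem}
\label{general}Let $P$ be a finite irreducible lazy Markov chain, and let
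$\kappa$ be the maximum commute time of $(P+P^{\ast})/2$. Then the chain $P$
satisfies $\E\tau\leq3\kappa$.
\end{theorem}

Section \ref{Prel} treats general Markov chains and ends with the proof of
Theorem \ref{general}. Inequality (\ref{mainin}) is proved in Section \ref{Pf1},
and inequalities (\ref{cubicin}) and (\ref{gapin}) in Section \ref{Pf2}. The
lower bounds are given in Section \ref{Ex}.

\section{\label{Prel}Preliminary results}

Let $P=(p_{ij})$ be an irreducible transition matrix on $[n]$ with stationary
law $\pi$. For real functions on $[n]$, put
\[
\langle f,g\rangle=\sum_{i}\pi_{i}f(i)g(i),\qquad
\Var f=\|f\|^{2}-\langle f,1\rangle^{2},\qquad
\osc f=\max f-\min f,
\]
where $\|f\|^{2}=\langle f,f\rangle$. Recall that $\Var f\leq(\osc f)^{2}/4$.
The matrix $P^{\ast}$, with entries $p_{ij}^{\ast}=\pi_{j}p_{ji}/\pi_{i}$, is
the adjoint of $P$. Following Fill \cite{Fil91}, we work with the form
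\[
\cE(f)=\|f\|^{2}-\|P^{\ast}f\|^{2}.
\]
Since $\pi$ is stationary for $P^{\ast}$,
\begin{equation}
\cE(f)=\sum_{i}\pi_{i}\sum_{j}p_{ij}^{\ast}
\bigl(f(j)-(P^{\ast}f)(i)\bigr)^{2}.\label{local}
\end{equation}
In particular, $\cE$ is nonnegative and is unchanged by adding a constant to
$f$. The second singular value $\sigma$ is the norm of $P^{\ast}$ on the
functions of mean zero, so $1-\sigma^{2}$ is the minimum of $\cE(f)/\Var f$ over
nonconstant $f$.

If $P$ is lazy, then $W=2P^{\ast}-I$ is a transition matrix with stationary law
$\pi$, and so $\|Wf\|\leq\|f\|$. Hence
$\|P^{\ast}f\|^{2}=\|f+Wf\|^{2}/4\leq\langle f,P^{\ast}f\rangle$, that is,
\begin{equation}
\cE(f)\geq\langle f,(I-P)f\rangle
=\frac{1}{2}\sum_{i,j}\pi_{i}p_{ij}\bigl(f(i)-f(j)\bigr)^{2}.\label{lazy}
\end{equation}

We shall use the following numerical fact twice.

\begin{proposition}
\label{seq}Let $\kappa>0$ and $\rho\geq1$, and let $y_{0},y_{1},\ldots$ be
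nonnegative numbers such that
$y_{t}-y_{t+1}\geq\max\{y_{t}^{2}/\kappa,\,y_{t}/\rho\}$ for all $t$. Then
\[
y_{t}\leq\frac{\kappa}{\rho}\exp\left(1-\frac{t+1}{\rho}\right)
\qquad\text{whenever }t+1\geq\rho.
\]
\end{proposition}

\begin{proof}
We may assume that $y_{t}>0$, so that $y_{0}\geq\cdots\geq y_{t}>0$. Put
$\varphi(z)=\max\{z^{2}/\kappa,z/\rho\}$ and
\[
F(y)=\int_{y}^{\infty}\frac{dz}{\varphi(z)}=
\begin{cases}
\kappa/y & \text{if }y\geq\kappa/\rho,\\
\rho+\rho\log\bigl(\kappa/(\rho y)\bigr) & \text{if }0<y\leq\kappa/\rho.
\end{cases}
\]
From $y_{1}\geq0$ we get $y_{0}\leq\kappa$, and so $F(y_{0})\geq F(\kappa)=1$.
As $\varphi$ is increasing, for $j<t$ we have
\[
F(y_{j+1})-F(y_{j})\geq\frac{y_{j}-y_{j+1}}{\varphi(y_{j})}\geq1.
\]
Thus $F(y_{t})\geq t+1\geq\rho$. Therefore $y_{t}\leq\kappa/\rho$, and the second
formula for $F$ gives the assertion.
\end{proof}

The bound in \cite{BPS18} comes from the second moment of a weighted count of
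collisions. Instead, like \cite{Oli12} and \cite{OlPe18}, we estimate the killed
walk in $L^{2}$. To pass from the stationary start to an arbitrary one we use
Nash's method, for which see \cite{DiSa96}. All we need to know about the target
is that the density of the surviving walk always has a zero.

\begin{theorem}
\label{kill}Suppose that
\begin{equation}
(\osc f)^{2}\leq\kappa\,\cE(f)\qquad\text{for all }f.\label{oscin}
\end{equation}
Then the following assertions hold.

\emph{(i)} $\PP(\tau>t)\leq\exp\bigl(\frac{1}{2}-\frac{t+1}{2\kappa}\bigr)$ for
all integers $t\geq0$, and $\E\tau\leq3\kappa$.

\emph{(ii)} If $X_{0}$ has law $\pi$, then $\E\tau\leq2\kappa$.

\emph{(iii)} If $1\leq\rho\leq\kappa$ and $\Var f\leq\rho\,\cE(f)$ for all $f$,
then $\E\tau\leq2\kappa+4\sqrt{\kappa\rho}$.
\end{theorem}

\begin{proof}
Applying (\ref{oscin}) to the indicator of a state $i$, we see that
$\pi_{i}\geq1/\kappa$; in particular, $\kappa\geq1$. Put
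\[
f_{t}(i)=\frac{\PP(X_{t}=i,\ \tau>t)}{\pi_{i}},\qquad
s_{t}=\langle f_{t},1\rangle=\PP(\tau>t),\qquad y_{t}=\|f_{t}\|^{2}.
\]
By the Cauchy--Schwarz inequality, $s_{t}^{2}\leq\min\{1,y_{t}\}$. The function
$f_{t}$ is nonnegative and vanishes at $u_{t}$, so $\max f_{t}=\osc f_{t}$.
Consequently,
\[
y_{t}^{2}\leq(s_{t}\max f_{t})^{2}\leq\min\{1,y_{t}\}\,\kappa\,\cE(f_{t}).
\]
On the other hand, $f_{t+1}$ is obtained from $P^{\ast}f_{t}$ by changing the
value at $u_{t+1}$ to zero. Hence
\begin{equation}
y_{t}-y_{t+1}\geq\cE(f_{t})\geq\frac{1}{\kappa}\max\{y_{t}^{2},y_{t}\}.
\label{rec}
\end{equation}

(i) If $t+1\geq\kappa$, the tail bound follows from $s_{t}^{2}\leq y_{t}$ and
Proposition \ref{seq} with $\rho=\kappa$. Otherwise it is trivial. Summing over
$t$, we find that
\[
\E\tau=\sum_{t\geq0}s_{t}\leq
\int_{0}^{\infty}\min\bigl\{1,e^{1/2-z/(2\kappa)}\bigr\}\,dz=3\kappa.
\]

(ii) Here $y_{0}=1-\pi_{u_{0}}\leq1-1/\kappa$, so (\ref{rec}) yields
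$y_{t}\leq(1-1/\kappa)^{t+1}$. Thus $s_{t}\leq e^{-(t+1)/(2\kappa)}$ and
$\E\tau\leq2\kappa$.

(iii) Let $g_{t}(i)=\PP(X_{t}=i)/\pi_{i}$ and
$v_{t}=\Var g_{t}=\|g_{t}\|^{2}-1$. Since $g_{t}$ is nonnegative with mean $1$,
we have $v_{t}\leq\max g_{t}-1\leq\osc g_{t}$. Also $g_{t+1}=P^{\ast}g_{t}$, and
so
\[
v_{t}-v_{t+1}=\cE(g_{t})\geq\max\{v_{t}^{2}/\kappa,\,v_{t}/\rho\}.
\]
Take $T=\lfloor\rho+2\rho\log(\kappa/\rho)\rfloor$. Proposition \ref{seq} gives
$v_{T}\leq\rho/\kappa$. As $0\leq f_{T}\leq g_{T}$, it follows that
$y_{T}\leq1+\rho/\kappa$. Now (\ref{rec}) shows that
\[
s_{T+j}\leq\left(1+\frac{\rho}{2\kappa}\right)e^{-j/(2\kappa)}
\qquad\text{for }j\geq1,
\]
whence
\[
\E\tau\leq T+1+2\kappa+\rho
\leq2\kappa+2\rho\left(1+\log\frac{\kappa}{\rho}\right)+1.
\]
Finally, $1+\log x\leq2\sqrt{x}-1$ for $x>0$, so the right side is at most
$2\kappa+4\sqrt{\kappa\rho}-2\rho+1$, and (iii) follows.
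\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The chain $(P+P^{\ast})/2$ is reversible, with Dirichlet form
$\langle f,(I-P)f\rangle$. By the Dirichlet principle \cite[Chapter 3]{AlFi}, its
commute time between $i$ and $j$ is the maximum of
$(f(i)-f(j))^{2}/\langle f,(I-P)f\rangle$ over nonconstant $f$. Together with
(\ref{lazy}), this gives (\ref{oscin}), and Theorem \ref{kill}(i) applies.
\end{proof}

\section{\label{Pf1}Proof of inequality (\ref{mainin})}

Let $P$ be the lazy walk on an Eulerian digraph $G$ with $n$ vertices and $m$
arcs. Then $G$ is strongly connected, $\pi_{i}=d(i)/m$, and $P^{\ast}$ is the
lazy walk on the digraph obtained by reversing all arcs. In view of parts (i)
and (ii) of Theorem \ref{kill}, both upper bounds in Theorem \ref{main} will
follow once we verify (\ref{oscin}) for $\kappa=4mD$ and for $\kappa=mn$.

The first value comes from the Cauchy--Schwarz inequality along a shortest path,
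a device familiar from eigenvalue estimates \cite{LaOd81,AlSu00,Nik06}. By
(\ref{lazy}), the sum of $(f(a)-f(b))^{2}$ over all arcs $ab$ is at most
$4m\cE(f)$. Hence, for any vertices $i$ and $j$,
\begin{equation}
\bigl(f(i)-f(j)\bigr)^{2}\leq4m\dist(i,j)\,\cE(f),\label{path}
\end{equation}
and (\ref{oscin}) holds for $\kappa=4mD$.

For the second value we use the fact that every cut is crossed in both
directions. Let $N(i)$ consist of $i$ and its in-neighbors. Let $I_{i}$ be the
shortest closed interval containing the values of $f$ on $N(i)$, and let $r_{i}$
be its length. Every $j\in N(i)$ has $p_{ij}^{\ast}\geq1/(2d(i))$. Keeping only
two vertices at which $f$ attains the ends of $I_{i}$, we see that the inner sum
in (\ref{local}) is at least $r_{i}^{2}/(4d(i))$. Therefore,
\begin{equation}
\sum_{i}r_{i}^{2}\leq4m\,\cE(f).\label{ranges}
\end{equation}

\begin{proposition}
\label{twice}Every number $c$ with $\min f<c<\max f$ belongs to $I_{i}$ for at
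least two vertices $i$.
\end{proposition}

\begin{proof}
The set $S=\{i:f(i)>c\}$ and its complement are nonempty. Hence some arc enters
$S$ and some arc leaves $S$. The heads of these two arcs are distinct. If $i$ is
either head, then $N(i)$ meets both $S$ and its complement, so $c\in I_{i}$.
\end{proof}

Integrating over $c$ and using (\ref{ranges}), we obtain
\[
\osc f\leq\frac{1}{2}\sum_{i}r_{i}
\leq\frac{1}{2}\Bigl(n\sum_{i}r_{i}^{2}\Bigr)^{1/2}\leq\sqrt{mn\,\cE(f)}.
\]
This is (\ref{oscin}) for $\kappa=mn$, as required.\hfill$\Box$

\section{\label{Pf2}Proof of inequalities (\ref{cubicin}) and (\ref{gapin})}

Fix $0<\varepsilon<1/80$, and let $G$ be a simple Eulerian digraph with
$n\geq400\varepsilon^{-5}$ vertices and $m$ arcs. If $m<n^{2}/20$, then Section
\ref{Pf1} gives $\E\tau\leq3n^{3}/20$ and $1-\sigma^{2}\geq4/(mn)\geq80/n^{3}$.
Since $1-\sigma\geq(1-\sigma^{2})/2$, both inequalities hold in this case. So
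assume that $m\geq n^{2}/20$.

Call a vertex $i$ \emph{heavy} if $d(i)\geq\varepsilon n$, and \emph{light}
otherwise. Let $k$ be the number of heavy vertices. Define an undirected graph
$\Gamma$ on the heavy vertices by joining two of them if their distance in $G$
is at most $2$, and let $C_{1},\ldots,C_{q}$ be the vertex sets of its components.

Nonadjacent vertices of $\Gamma$ have disjoint out-neighborhoods in $G$, so an
independent set of $\Gamma$ has at most $1/\varepsilon$ vertices. Thus
$q\leq1/\varepsilon$. Alternate vertices of a shortest path of $\Gamma$ are
independent, so such a path has length less than $2/\varepsilon$. Hence any two
vertices of $\bigcup_{i\in C_{j}}N(i)$ are at distance at most
$4/\varepsilon+2\leq6/\varepsilon$ in $G$. Given a function $f$, let $J_{j}$ be
the shortest closed interval containing all $I_{i}$ with $i\in C_{j}$. By
(\ref{path}), its length satisfies
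\begin{equation}
|J_{j}|\leq5\sqrt{m\,\cE(f)/\varepsilon}.\label{cluster}
\end{equation}

We first show that (\ref{oscin}) holds for
\[
\kappa=m(n-k+\varepsilon n).
\]
By Proposition \ref{twice}, every number strictly between $\min f$ and $\max f$
lies in some $J_{j}$, or else lies in $I_{i}$ for two light vertices $i$. So
(\ref{ranges}) and (\ref{cluster}) give
\[
\osc f\leq\frac{1}{2}\sum_{i\text{ light}}r_{i}+\sum_{j=1}^{q}|J_{j}|
\leq\left(\sqrt{n-k}+5\varepsilon^{-3/2}\right)\sqrt{m\,\cE(f)}.
\]
The claim follows, since
$10\varepsilon^{-3/2}\sqrt{n}+25\varepsilon^{-3}\leq\varepsilon n$.

Used alone, Theorem \ref{kill}(i) would now miss (\ref{cubicin}) by a factor of
$3/2$. We recover this factor by a trade-off: if one set $C_{j}$ spans nearly
all arcs, then the walk mixes quickly, and otherwise $m$ is noticeably smaller
than $k^{2}$.

For $1\leq j\leq q$, let $m_{j}$ be the number of arcs with both ends in $C_{j}$.
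Since $G$ is simple, $m_{j}\leq|C_{j}|^{2}$. Let $m_{0}$ be the number of the
remaining arcs. Each of them has a light end, so
$m_{0}\leq2\varepsilon n^{2}<m/2$. Setting $K=k+n\sqrt{2\varepsilon}$, we have
\begin{equation}
\sum_{j=0}^{q}m_{j}=m,\qquad\sum_{j=0}^{q}\sqrt{m_{j}}\leq K.\label{sizes}
\end{equation}
We shall find a number $s\in[0,1/2]$ such that
\begin{equation}
(1+2s)m\leq K^{2}\qquad\text{and}\qquad
\Var f\leq(s+\varepsilon)^{2}\kappa\,\cE(f)\quad\text{for all }f.\label{trade}
\end{equation}

\textbf{Case 1.} $m_{j}\leq m/2$ for all $j$

Take $s=1/2$. By (\ref{sizes}), $K\geq\sum_{j}m_{j}/\sqrt{m/2}=\sqrt{2m}$. Also
$\Var f\leq(\osc f)^{2}/4\leq s^{2}\kappa\,\cE(f)$. This proves (\ref{trade}).
\bigskip

\textbf{Case 2.} $m_{j}>m/2$ for some $j$

Since $m_{0}<m/2$, we may suppose that $j=1$. Write $m_{1}=(1-\eta)m$, where
$0\leq\eta<1/2$, and take $s=\sqrt{\eta(1-\eta)}$. By (\ref{sizes}),
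\[
K^{2}\geq\left(\sqrt{(1-\eta)m}+\sqrt{\eta m}\right)^{2}=(1+2s)m.
\]
Next, given $f$, choose a vertex $z\in C_{1}$, and let $g$ be equal to $f(z)$ on
$C_{1}$ and to $f$ elsewhere. From (\ref{cluster}) and
$\kappa\geq\varepsilon mn\geq25m\varepsilon^{-3}$ we get
\[
\|f-g\|\leq|J_{1}|\leq\varepsilon\sqrt{\kappa\,\cE(f)}.
\]
The functions that are constant on $C_{1}$ and take values in $[\min f,\max f]$
form a cube containing $g$. The variance is convex, so its maximum on this cube
is attained at a function taking no values other than $\min f$ and $\max f$. Such
a function has variance $p(1-p)(\osc f)^{2}$ for some
$p\geq\pi(C_{1})\geq1-\eta>1/2$. Thus $\Var g\leq s^{2}(\osc f)^{2}$, and
\[
\sqrt{\Var f}\leq\sqrt{\Var g}+\|f-g\|
\leq(s+\varepsilon)\sqrt{\kappa\,\cE(f)}.
\]
This proves (\ref{trade}) in the second case as well.\bigskip

Recall that $a^{2}b\leq4(a+b)^{3}/27$ for $a,b\geq0$. Since
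$K+(n-k+\varepsilon n)\leq(1+2\sqrt{\varepsilon})n$, the first inequality in
(\ref{trade}) implies that
\[
(1+2s)\kappa\leq K^{2}(n-k+\varepsilon n)\leq B,\qquad\text{where }
B=\frac{4}{27}\left(1+2\sqrt{\varepsilon}\right)^{3}n^{3}.
\]
Put $\rho=(s+\varepsilon)^{2}\kappa$. Then
$1\leq\varepsilon^{3}mn\leq\rho\leq\kappa$, so the second inequality in
(\ref{trade}) allows us to apply Theorem \ref{kill}(iii). We obtain
\[
\E\tau\leq2\kappa(1+2s+2\varepsilon)\leq2(1+2\varepsilon)B.
\]
Furthermore, $s^{2}/(1+2s)\leq1/8$ and
$(s+\varepsilon)^{2}\leq s^{2}+2\varepsilon$ for $0\leq s\leq1/2$. Therefore,
\[
\frac{1}{1-\sigma}\leq\frac{2}{1-\sigma^{2}}\leq2\rho
\leq\frac{2(s+\varepsilon)^{2}}{1+2s}B
\leq\left(\frac{1}{4}+4\varepsilon\right)B.
\]
As $\varepsilon$ can be taken arbitrarily small, (\ref{cubicin}) and
(\ref{gapin}) follow.\hfill$\Box$

\section{\label{Ex}A family of Eulerian digraphs}

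The lower bounds for $\E\tau$ come from the lollipop construction of
\cite{BrWi90}. Let $H$ be a connected simple undirected graph of order $h\geq2$,
and let $l\geq1$. Attach to a vertex $v_{0}$ of $H$ a path $v_{0}v_{1}\ldots v_{l}$
whose other vertices are new. Denote the corresponding simple Eulerian digraph
by $G_{H,l}$. It has $n=h+l$ vertices and $m=2e(H)+2l$ arcs. Let the target stay
at $v_{l}$. The following computation is well known.

\begin{proposition}
If the lazy walk on $G_{H,l}$ starts in $H$, then $\E\tau\geq2l(m-l)$.
\end{proposition}

\begin{proof}
For $0\leq i<l$, delete the part of the path beyond $v_{i+1}$. What remains has
$2e(H)+2i+2$ arcs, and $v_{i+1}$ has degree $1$ in it. So the mean return time
of the non-lazy walk to $v_{i+1}$ is $2e(H)+2i+2$, and its mean passage time from
$v_{i}$ to $v_{i+1}$ is $2e(H)+2i+1$. The deletion does not affect this passage
time, and laziness doubles it. A walk from $H$ to $v_{l}$ makes all these
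passages in turn, so
\[
\E\tau\geq2\sum_{i=0}^{l-1}\bigl(2e(H)+2i+1\bigr)=2l(m-l),
\]
as claimed.
\end{proof}

Taking $h=\lceil n/2\rceil$ and any $H$, we get $\E\tau\geq m(n-1)/2$. Hence
$mn$ is the correct order for all even $m$ with $2n\leq m\leq n^{2}/4$.

Taking $H$ complete with $h=\lceil n^{2/3}\rceil$, we have $l=(1-o(1))n$ and
$l=o(m)$. A stationary walk then starts in $H$ with probability $1-o(1)$, and so
it has $\E\tau\geq(2-o(1))mn$. Thus the factor $2$ in Theorem \ref{main} cannot
be reduced.

Taking $H$ complete with $h=\lceil2n/3\rceil$, we get
$\E\tau\geq(8/27-o(1))n^{3}$, which matches (\ref{cubicin}). As for
(\ref{gapin}), it is shown in \cite{ACTT18} that the least spectral gap of the
normalized Laplacian of a connected graph of order $n$ is $(54+o(1))/n^{3}$. For
an undirected graph, $1-\sigma$ is half of this gap, so the constant $27$ cannot
be increased.

We close with an example in which the order $mn$ is due to the motion of the
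target. Let the lazy walk start at $0$ on the directed cycle $\mathbb{Z}_{n}$,
where $m=n$. Every fixed vertex is reached in expected time less than $2n$. Now
let $u_{t}=\lfloor n/2\rfloor+\lfloor t/2\rfloor$ modulo $n$, and let $S_{t}$ be
the number of moves made in the first $t$ steps. A collision at time $t$ forces
$|S_{t}-t/2|\geq n/2-1$. Since $\E\tau$ is finite, Wald's second identity gives
$\E\tau=4\,\E(S_{\tau}-\tau/2)^{2}$. Together with (\ref{mainin}), this shows that
\[
(n-2)^{2}\leq\E\tau\leq3n^{2}.
\]

\end{document}
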